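\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Step}[1]{\par\medskip\textit{Step #1.}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf Exact growth and eigenvalue asymptotics\\[1ex]
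for Nevanlinna matrices}\\[5mm]
{\small\textbf{Abstract.}
Reiffenstein proved a lower bound for the monodromy matrix of a Hamburger
Hamiltonian whose angles are monotone. We replace monotonicity by a much
weaker rotation condition, which is necessary and sufficient when the bound
has order strictly between one half and one. For monotone angles we prove a
Weyl law for the positive and the negative eigenvalues, without assuming
regular variation. For regularly varying data it yields the growth of the
monodromy matrix with its exact constant, for orders above, at, and below
one half.\\[1ex]
We also determine which intermediate growth rates occur. This settles a
conjecture of Reiffenstein, which needs a correction at order one. Finally,
we find the exact growth and the eigenvalue asymptotics of limit circle
Jacobi matrices with power asymptotics in the simply critical case.}
\end{flushleft}

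\section{Introduction}

An indeterminate Hamburger moment problem, or equivalently a Jacobi matrix in
limit circle case, can be encoded in a \emph{canonical system}
\begin{equation}\label{sys}
y'(t)=zJH(t)y(t),\qquad t\in(0,L),\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
where $L<\infty$ and $H$ is piecewise constant of rank one \cite{Kac}. Up to
the signs and positions of its entries, the Nevanlinna matrix of the moment
problem is the monodromy matrix $W_H$ of \eqref{sys}. We ask how fast $W_H$
grows and how the eigenvalues of the system are distributed.

Estimates for the order of $W_H$ can be found in \cite{BS,Rom,Pru}; see
\cite{RW} for a survey. For regularly varying data and orders below $\frac12$,
the growth of $\log\|W_H\|$ is determined up to multiplicative constants in
\cite{PRW}. Above $\frac12$ the direction in which $H$ rotates matters.
Reiffenstein \cite{ReiA} showed that monotone rotation produces the largest
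growth permitted by \cite{PRW}, and conjectured that all intermediate rates
occur. Bounds for data without regularity are the subject of \cite{ReiB}.
These two papers build on the general estimates of \cite{LRW}, which lose
multiplicative constants and, as their authors point out, cannot give
eigenvalue asymptotics. To our knowledge, exact constants were available only
for special families, notably explicitly solvable models such as \cite{BV} and
the polynomial birth and death processes of Valent's conjecture, whose type
was found by Bochkov \cite{Boc}.

Our aim is to sharpen the main theorem of \cite{ReiA} in both its hypothesis
and its conclusion. Theorem~\ref{TA} identifies the condition that is
responsible for maximal growth. Theorems~\ref{TB} and \ref{TC} replace
estimates by asymptotic equalities, and Theorem~\ref{TD} deals with the
conjecture. They are proved in Section~\ref{S2}, by working on the real axis
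and counting eigenvalues. The application to Jacobi matrices is
Theorem~\ref{TE}, proved in Section~\ref{S3}.

\subsection*{Hamburger Hamiltonians}

Take \emph{lengths} $l_j>0$ with $L:=\sum_{j\ge1}l_j<\infty$ and \emph{angles}
$\phi_j\in\R$ with $\phi_{j+1}\not\equiv\phi_j\bmod\pi$. Put $x_0:=0$,
$x_j:=l_1+\dots+l_j$ and $\xi_\alpha:=(\cos\alpha,\sin\alpha)^\top$. The
\emph{Hamburger Hamiltonian} with these parameters is
\[
H(t):=\xi_{\phi(t)}\xi_{\phi(t)}^\top,\qquad
\phi(t):=\phi_j\quad\text{for }x_{j-1}\le t<x_j .
\]
Since angles matter only modulo $\pi$, we always choose them such that
\[
\theta_j:=\phi_j-\phi_{j+1}\in[-\tfrac\pi2,\tfrac\pi2].
\]
The monodromy matrix $W_H=(w_{ij})_{i,j=1}^2$ is defined by
$y(L)=W_H(z)^\top y(0)$ for solutions of \eqref{sys}. The zeros of $w_{22}$
are real and simple, and they are the eigenvalues for the boundary conditions
$y_1(0)=y_2(L)=0$. Let $n_+(r)$ and $n_-(r)$ count those in $(0,r]$ and
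$[-r,0)$, respectively, and set
\[
n_H:=n_++n_-,\qquad M_H(r):=\max_{|z|=r}\log\|W_H(z)\|.
\]
Reversing the signs of all angles preserves $M_H$ and exchanges $n_+$ with
$n_-$. We therefore state results on monotone angles for $\theta_j>0$ only.

\subsection*{Auxiliary notions}

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, $f\asymp g$ if
$f\lesssim g\lesssim f$, and $f\sim g$ if $f/g\to1$. For sequences and for
functions on a half-line these relations refer to large arguments. The beta
function is denoted by $\mathrm B$.

A measurable function $a\colon[1,\infty)\to(0,\infty)$ is \emph{regularly
varying} with index $\alpha$ if $a(\lambda t)\sim\lambda^\alpha a(t)$ for all
$\lambda>0$. We may and do assume that $a$ and $1/a$ are locally bounded. For
$\alpha>0$, an asymptotic inverse is $a^-(r):=\sup\{t: a(t)<r\}$. The uniform
convergence theorem, Karamata's theorem, and the existence of monotone
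equivalents for $\alpha\neq0$ \cite[\S1.5]{BGT} are used freely.

Throughout, $d_l$ and $d_\phi$ are regularly varying with indices
$-\delta_l\le-1$ and $-\delta_\phi\le0$, the function $d_l$ is integrable, and
$\delta:=\delta_l+\delta_\phi$. As in \cite{PRW,ReiA} we put
\[
k(r):=\Big[\frac1{d_ld_\phi}\Big]^-(r),\qquad
h(r):=\Big[\frac{d_\phi}{d_l}\Big]^-(r),\qquad
m(r):=r\int_{h(r)}^\infty d_l(t)\DD t,
\]
the last two only if $\delta_\phi<1$. We often omit the argument $r$. The
function $m$ has index $\frac{1-\delta_\phi}{\delta_l-\delta_\phi}$, and
\begin{equation}\label{kar}
r\,d_l(k)d_\phi(k)\to1,\qquad r\,d_l(h)\sim d_\phi(h),\qquad
\frac{h\,d_\phi(h)}{m}\to\delta_l-1 .
\end{equation}

\subsection{Main results for Hamiltonian parameters}

The result we start from is \cite[Theorem~1.1]{ReiA}: if $0<\delta_\phi<1$,
$l_j\gtrsim d_l(j)$, $|\theta_j|\asymp d_\phi(j)$, and the angles are
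eventually monotone, then $\log|w_{22}(ir)|\gtrsim m(r)$.

For $\eps>0$, let $V_\eps(t)$ be the largest number of disjoint intervals
$I\subseteq\N\cap[1,t]$ with $\max_I\phi_j-\min_I\phi_j\ge\eps$.

\begin{theorem}\label{TA}
Let $\delta_\phi\in[0,1)$, $l_j\gtrsim d_l(j)$ and
$|\theta_j|\lesssim d_\phi(j)$. Consider the condition
\begin{equation}\label{R}
V_\eps(t)\gtrsim t\,d_\phi(t)\quad\text{for some }\eps>0 .
\end{equation}
\begin{enumerate}
\item If \eqref{R} holds, then each of $n_+(r)$, $n_-(r)$ and
$\log|w_{22}(ir)|$ is $\gtrsim m(r)$.
\item Assume in addition that $l_j\asymp d_l(j)$, $\delta_l>1$ and $\delta<2$.
Then $M_H\asymp m$ if and only if \eqref{R} holds.
\end{enumerate}
\end{theorem}

Condition \eqref{R} holds whenever $|\phi_j|\gtrsim j\,d_\phi(j)$, see
\eqref{net}. In particular, (i) contains the theorem quoted above. It also
covers angles that change direction arbitrarily often, including suitable
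bounded ones. The inequalities in (ii) say precisely that the index of $m$
lies in $(\frac12,1)$.

For monotone angles we can count the eigenvalues. Extend $\arccos$ by $\pi$ on
$(-\infty,-1]$ and by $0$ on $[1,\infty)$. For $x\in\R$ and
$0<\theta\le\frac\pi2$ set
\[
\omega(x,\theta):=\arccos\big(\cos\theta-\tfrac x2\sin\theta\big),\qquad
\nu(x,\theta):=|\omega(x,\theta)-\theta|,
\]
and let
\[
N_\pm(r):=\frac1\pi\sum_{j=1}^\infty\nu(\pm rl_j,|\theta_j|).
\]

\begin{theorem}\label{TB}
Let $\theta_j>0$ for large $j$, and assume that for some $\gamma>0$ at least
one of
\begin{equation}\label{alt}
l_j\lesssim j^{-1-\gamma},\qquad \theta_j\lesssim j^{-1-\gamma},\qquad
\theta_j\gtrsim j^{-1+\gamma}
\end{equation}
holds. Let $(\hat l_j)$ and $(\hat\theta_j)$ be positive nonincreasing
sequences.
\begin{enumerate}
\item If $l_j\asymp\hat l_j$ and $\theta_j\asymp\hat\theta_j$, then
$n_\pm(r)+\log r\asymp N_\pm(r)+\log r$.
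\item If $l_j\sim\hat l_j$ and $\theta_j\sim\hat\theta_j$, then for each
$\eps>0$ there is $C_\eps$ such that
\[
|n_\pm(r)-N_\pm(r)|\le\eps N_\pm(r)+C_\eps\log r,\qquad r\ge2 .
\]
\end{enumerate}
\end{theorem}

Under regular variation the sums $N_\pm$ can be evaluated. For $0<\rho\le1$
write
\[
\big(c_+(\rho),c_-(\rho)\big):=
\begin{cases}(\sin\pi\rho,\,0),&\rho\le\frac12,\\
(1,\,|\cos\pi\rho|),&\rho\ge\frac12.\end{cases}
\]

\begin{theorem}\label{TC}
Let $l_j\sim d_l(j)$ and $\theta_j\sim d_\phi(j)$, where $d_\phi$ is
nonincreasing and tends to $0$, and $(\delta_l,\delta_\phi)\ne(1,1)$. Define
\begin{align*}
&\delta<2:&&\rho:=\frac{1-\delta_\phi}{\delta_l-\delta_\phi},
&&f(r):=\frac{\Gamma(2-\rho)\Gamma(\rho-\frac12)}{2\rho\sqrt\pi}\,m(r);\\
&\delta=2:&&\rho:=\frac12,
&&f(r):=\sqrt r\int_{k(r)}^{h(r)}\sqrt{d_l(t)d_\phi(t)}\DD t;\\
&\delta>2:&&\rho:=\frac1\delta,
&&f(r):=\mathrm B(\rho,1-2\rho)\,k(r).
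\end{align*}
Then $f$ is regularly varying with index $\rho$, and
\begin{equation}\label{asy}
M_H(r)\sim f(r),\qquad
\lim_{r\to\infty}\frac{\pi n_\pm(r)}{f(r)}=c_\pm(\rho).
\end{equation}
\end{theorem}

This gives the threshold $\frac12$ a spectral meaning: the negative half-axis
carries a positive proportion of the eigenvalues exactly when $\rho>\frac12$.
The case $\delta_l=\delta_\phi=1$ behaves differently
\cite[\S2.3]{ReiA}, and we do not obtain asymptotics for it.

We turn to intermediate growth. Let $1<\delta<2$, let $d_\phi$ be
nonincreasing, and let $\mathcal H$ be the class of Hamburger Hamiltonians
with $l_j\asymp d_l(j)$ and $|\theta_j|\asymp d_\phi(j)$. By \cite{PRW}, in the
form stated in \cite[Theorem~1.2\,(i)]{ReiA},
\begin{equation}\label{known}
k\lesssim M_H\lesssim m\qquad\text{for every }H\in\mathcal H.
\end{equation}
Unless $d_\phi\to0$ we have $k\asymp m$, and there is nothing to discuss.

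\begin{theorem}\label{TD}
In this situation, assume that $d_\phi\to0$.
\begin{enumerate}
\item Let $H\in\mathcal H$ satisfy $|\sin(\phi_j-u(j))|\lesssim d_\phi(j)$,
where $u$ is a primitive of a regularly varying function $u'\lesssim d_\phi$
with index larger than $-1$. Then
\[
M_H(r)\asymp\max\Big\{k(r),\ r\int_{[u'/d_l]^-(r)}^\infty d_l(t)\DD t\Big\}.
\]
\item Let $f$ be regularly varying. There is $H\in\mathcal H$ with
$M_H\asymp f$ if and only if $k\lesssim f\lesssim m$ and $f(r)/r$ is $\asymp$
to a nonincreasing function.
\end{enumerate}
\end{theorem}

\begin{remark}
The formula in (i) is predicted in \cite[Remark~1.3]{ReiA} for the angles
$\phi_{j+1}=\phi_j\pm d_\phi(j)$, with the plus sign if and only if
$\phi_j+d_\phi(j)<u(j)$. Here $u,u'$ are regularly varying and $u$ has index in
$(0,1-\delta_\phi)$. These angles meet our hypothesis. Indeed,
$u'=\mathrm o(d_\phi)$, so $e_j:=\phi_j-u(j)$ moves by
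$(1+\mathrm o(1))d_\phi(j)$, upwards if $e_j<-d_\phi(j)$ and downwards
otherwise. Since $\sum d_\phi(j)=\infty$, we have $|e_j|\le3d_\phi(j)$ for
arbitrarily large $j$, and this inequality persists from $j$ to $j+1$.

The same remark conjectures that every regularly varying $f$ between $k$ and
$m$ occurs. By (ii) this is true for all $f$ of index less than $1$, hence
without exception if $\delta_l>1$. It can fail at index $1$. If
$d_l(t)\sim t^{-1}(\log t)^{-2}$ and $d_\phi(t)=t^{-1/2}$, then
$m(r)\asymp r/\log r$. The regularly varying function
$r(\log r)^{\sin(\log\log r)-2}$ lies between $k$ and $m$ but violates the last
condition in (ii).
\end{remark}

\subsection{Main results for Jacobi parameters}

Consider a Jacobi matrix with off-diagonal $b_n>0$ and diagonal $a_n\in\R$,
$n\ge0$, such that
\begin{equation}\label{jac}
\begin{aligned}
&b_n=c\,n^\beta\Big(1+\frac{s_b}n+\chi_n\Big),\qquad
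a_n=2c\,n^\beta\Big(1+\frac{s_a}n+\tilde\chi_n\Big),\qquad n\ge1,\\
&\sum_{n=1}^\infty\sqrt n\,\big(|\chi_n|+|\tilde\chi_n|\big)<\infty ,
\end{aligned}
\end{equation}
where $c>0$. Changing the sign of the diagonal only reflects the spectrum. The
\emph{simply critical case} is $\tau:=2(s_b-s_a)-\beta\ne0$. There, limit
circle case occurs exactly for $\tau>0$ and $\beta>\frac32$. The growth of the
Nevanlinna matrix is known up to constants if $\beta\neq2$, and its order is
known if $\beta=2$; see \cite{Pru} and \cite[\S3.3]{ReiA}.

\begin{theorem}\label{TE}
Assume \eqref{jac} with $\tau>0$ and $\beta>\frac32$, and define
\begin{align*}
&\beta<2:&&\rho:=\frac1{2(\beta-1)},
&&f(r):=\sqrt\tau\,\mathrm B\big(1-\rho,\rho-\tfrac12\big)
\Big(\frac r{c\tau}\Big)^{\rho};\\
&\beta=2:&&\rho:=\frac12,&&f(r):=\frac12\sqrt{\frac rc}\,\log r;\\
&\beta>2:&&\rho:=\frac1\beta,
&&f(r):=\mathrm B(\rho,1-2\rho)\Big(\frac rc\Big)^\rho .
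\end{align*}
Then the Nevanlinna matrix $W$ satisfies $\max_{|z|=r}\log\|W(z)\|\sim f(r)$.
The eigenvalue counting functions $n_\pm$ of each self-adjoint extension in
$\ell^2$ satisfy $\pi n_\pm(r)/f(r)\to c_\pm(\rho)$.
\end{theorem}

Thus the type is infinite for $\beta=2$. For $\beta>2$ and $c=1$ it equals
$\beta\int_0^1(1-x^\beta)^{-2/\beta}\DD x$, which is Valent's constant, in
agreement with \cite{Boc}.

\section{Hamiltonian parameters, eigenvalues, and growth of
\boldmath$W_H$}\label{S2}

\subsection{A method of counting eigenvalues}

We use the Pr\"ufer angle, see \cite[\S2]{RS}. For real $z$, let $\psi(t)$ be
the continuous argument of the solution of \eqref{sys} with
$y(0)=(0,1)^\top$. Then
\[
\psi'=z\cos^2(\psi-\phi),\qquad\psi(0)=\tfrac\pi2 .
\]
For an interval $I\subseteq[0,L)$ of length $\ell(I)$, let
$D_z(I):=|z|\int_I\cos^2(\psi-\phi)\DD t$ be the modulus of the increment of
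$\psi$ over $I$. An interval $I\subseteq\N$ is identified with
$\bigcup_{j\in I}[x_{j-1},x_j)$. The value $\psi(L)$ increases strictly with
$z$, and $w_{22}(z)=0$ if and only if $\psi(L)\in\pi\Z$. Moreover, on
$[x_{j-1},x_j)$ the angle $\psi$ cannot cross $\phi_j+\frac\pi2+\pi\Z$. Hence
\begin{equation}\label{count}
|\pi n_\pm(r)-D_{\pm r}(\N)|\le\tfrac\pi2,\qquad
D_z(\{j\})\le\pi,\qquad D_z(I)\le|z|\ell(I).
\end{equation}

\begin{lemma}\label{low}
\begin{enumerate}
\item Let $0<\eta\le\frac\pi4$. If for every $\alpha\in\R$ the set
$\{t\in I:\dist(\phi(t)-\alpha,\pi\Z)\ge2\eta\}$ has measure at least $w$, then
$D_z(I)\ge\min\{\eta,|z|w\sin^2\eta\}$.
\item Let $I=\{p,\dots,q\}$ and $0<\eps\le1$. If $|\phi_q-\phi_p|\ge\eps$ and
$|\theta_j|\le\lambda\min\{l_j,l_{j+1}\}$ for $p\le j<q$, then
$D_z(I)\ge c_\eps\min\{1,|z|/\lambda\}$, where $c_\eps>0$ depends only on
$\eps$.
\end{enumerate}
\end{lemma}

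\begin{proof}
(i) If $D_z(I)\le\eta$, then on $I$ the angle $\psi$ stays within $\eta$ of
some number $\alpha+\frac\pi2$. On the corresponding set,
$|\cos(\psi-\phi)|\ge\sin\eta$.

(ii) Given $\alpha$, let $E:=\{s\in\R:\dist(s-\alpha,\pi\Z)\ge\eps/4\}$. The
part of $E$ between $\phi_p$ and $\phi_q$ has measure at least $\eps/2$. The
components of $E$ are longer than $\frac\pi2$, so a segment joining $\phi_j$
and $\phi_{j+1}$ meets $E$ only if one of its endpoints lies in $E$. Therefore
$\eps/2\le2\lambda\sum_{j\in I,\,\phi_j\in E}l_j$. Apply (i) with
$\eta=\eps/8$ and $w=\eps/(4\lambda)$.
\end{proof}

The next lemma transfers to the Pr\"ufer angle the technique of rotating and
dilating from \cite{Rom,PW,PRW}.

\begin{lemma}\label{up}
Let $\sup I<L$. Let $g\colon I\to\R$ be absolutely continuous apart from
finitely many jumps, and let $|\sin(\phi-g)|\le e$ on $I$ for some $e\ge0$.
Then
\[
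D_z(I)\le\pi+2e|z|\ell(I)+3\sqrt{|z|\,\ell(I)\Var_Ig}.
\]
\end{lemma}

\begin{proof}
For $a\in(0,1]$ with $a\ge e$, put
$F(s):=\int_0^sa(\cos^2t+a^2\sin^2t)^{-1}\DD t$. This function is increasing,
fixes the multiples of $\frac\pi2$, and satisfies $|F'-1|\le1/a$. Thus
$G:=F(\psi-g)+g$ satisfies $|G-\psi|\le\frac\pi2$. From
\[
\cos^2(\psi-\phi)\le2\big(\cos^2(\psi-g)+a^2\sin^2(\psi-g)\big)
\]
we get $|G'|\le2a|z|+|g'|/a$. Each jump of $G$ is at most $1/a$ times that of
$g$. Consequently
\[
D_z(I)\le\pi+2a|z|\ell(I)+a^{-1}\Var_Ig,
\]
and by \eqref{count} this also holds for $a>1$. Let $a$ decrease to
$e+\sqrt{\Var_Ig/(|z|\ell(I))}$.
\end{proof}

To pass from eigenvalues to growth we use Jensen's formula and the method of
limit functions, for which see \cite{Aza}. Set $Z(r):=\int_0^rn_H(t)\DD t/t$.

\begin{lemma}\label{fun}
\begin{enumerate}
\item We have
\[
\max\big\{Z(r),\tfrac{\log2}2n_H(r)\big\}\le\log|w_{22}(ir)|\le M_H(r)
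\le3Z(2r)+\mathrm O(\log r).
\]
\item If $f$ is regularly varying with index $\rho\in(0,1]$ and
$\pi n_\pm/f\to c_\pm(\rho)$, then $M_H\sim f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $w_{22}$ is real entire of exponential type and
$w_{22}(0)=1$. Hadamard's theorem gives
$|w_{22}(ir)|^2=\prod(1+r^2/\lambda^2)$, where $\lambda$ runs through its
zeros. This proves the first inequality, and the second is trivial. A quotient
of two entries in the same row or column of $W_H$ is, up to sign, a Nevanlinna
function. Therefore
\begin{equation}\label{herg}
0\le\log\|W_H(z)\|-\log|w_{22}(z)|\le C+2\log\frac{1+|z|^2}{|\IM z|}.
\end{equation}
The function $\log\|W_H\|$ is subharmonic, and nonnegative since $\det W_H=1$.
So $M_H(r)$ is at most three times its mean over $|z|=2r$. By \eqref{herg} and
Jensen's formula this mean is $Z(2r)+\mathrm O(\log r)$.

(ii) By (i), $M_H\lesssim f$. Hence the subharmonic functions
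$U_r(z):=\log\|W_H(rz)\|/f(r)$ are locally uniformly bounded. Every sequence
$r\to\infty$ then has a subsequence along which $U_r$ converges in
$L^1_{\rm loc}$ to a subharmonic function $\tilde U$
\cite[Theorem~4.1.9]{Hor}. We have $0\le\tilde U(z)\le C|z|^\rho$ and
$\tilde U(\bar z)=\tilde U(z)$. By \eqref{herg}, $\log|w_{22}(rz)|/f(r)$ has
the same limit. So the Riesz measure of $\tilde U$ is carried by $\R$ and gives
mass $c_\pm(\rho)t^\rho/\pi$ to $\pm[0,t]$. Computing the jumps of the normal
derivative along $\R$ shows that
\[
U(te^{i\alpha}):=t^\rho\cos\big(\rho(\alpha_0-|\alpha|)\big),\qquad
|\alpha|\le\pi,\qquad\alpha_0:=\min\{\pi,\tfrac\pi{2\rho}\},
\]
has the same Riesz measure. Thus $\tilde U-U$ is harmonic and bounded in
modulus by a multiple of $|z|^\rho$. If $\rho<1$, it vanishes. If $\rho=1$,
symmetry gives $\tilde U=|\IM z|+a\RE z$, and $\tilde U\ge0$ forces $a=0$.

We conclude that $U_r\to U$ in $L^1_{\rm loc}$. This implies
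$\liminf\max_{|z|\le1}U_r\ge\max_{|z|\le1}U=1$. The sub-mean value inequality
on small discs and the continuity of $U$ give
$\limsup\max_{|z|\le1}U_r\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{TA}}

Put $q_0:=0$. As long as possible, let $q_i$ be the least $q$ such that the
angles have oscillation at least $\eps$ on $(q_{i-1},q]$. This greedy choice is
optimal, that is, $V_\eps(t)=\#\{i\ge1:q_i\le t\}$. On an interval of $\N$
that contains no $q_i$, the oscillation is less than $\eps$. In particular,
\begin{equation}\label{net}
|\phi_j-\phi_1|\le(\eps+\pi)\big(V_\eps(j)+1\big).
\end{equation}

\Step{1: Sufficiency}
We may assume $\eps\le1$. Choose a continuous decreasing function
$a\asymp d_l/d_\phi$, and set $G(t):=\min\{1,ra(t)\}$. For $j<q_i$ we have
$|\theta_j|\lesssim\min\{l_j,l_{j+1}\}/a(q_i)$. Lemma~\ref{low}\,(ii), applied
within each $(q_{i-1},q_i]$, gives
\[
D_{\pm r}(\N)\gtrsim\sum_{i\ge1}G(q_i)=\int_1^\infty V_\eps\DD(-G).
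\]
By \eqref{R}, $V_\eps(t)\gtrsim\int_1^td_\phi$ beyond some $t_0$, and $G$ is
constant on $[1,t_0]$ when $r$ is large. Fubini's theorem yields
\[
D_{\pm r}(\N)\gtrsim\int_1^\infty G(t)d_\phi(t)\DD t
\gtrsim r\int_h^\infty d_l(t)\DD t=m(r),
\]
because $ra\lesssim1$ on $[h,\infty)$. Now (i) follows from \eqref{count} and
Lemma~\ref{fun}\,(i).

\Step{2: An upper bound}
Assume the hypotheses of (ii), and let $K>1$ and $\eps>0$. In this step the
constants are independent of $K$ and $\eps$, while $r$ is large depending on
them. Split $\N$ into $I_1:=\{j<h/K\}$, $I_2:=\{h/K\le j\le Kh\}$ and
$I_3:=\{j>Kh\}$. Apply Lemma~\ref{up} with $g=\phi$ and $e=0$ to the sets
$I_1\cap[2^p,2^{p+1})$. Since $t\sqrt{d_l(t)d_\phi(t)}$ has positive index
$1-\delta/2$, we obtain from \eqref{kar}
\[
D_{\pm r}(I_1)\lesssim\sum_{2^p<h/K}
\Big(1+2^p\sqrt{r\,d_l(2^p)d_\phi(2^p)}\Big)\lesssim K^{\delta/2-1}m .
\]
Also $r\ell(I_2)\lesssim K^{\delta_l-1}m$ and
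$r\ell(I_3)\lesssim K^{1-\delta_l}m$. With $K=2$ this shows $n_H\lesssim m$,
and hence $Z\lesssim m$ and $M_H\lesssim m$.

The singletons $\{q_i\}$ and the gaps they leave divide $I_2$ into at most
$2V_\eps(Kh)+1$ intervals. On each of them we use Lemma~\ref{up} with constant
$g$ and $e=\eps$. Altogether,
\begin{equation}\label{nec}
n_H(r)\lesssim V_\eps(Kh)
+\big(K^{\delta/2-1}+K^{1-\delta_l}+\eps K^{\delta_l-1}\big)m .
\end{equation}

\Step{3: Necessity}
Suppose $M_H\gtrsim m$. Then $Z\gtrsim m$ by Lemma~\ref{fun}\,(i). For
$0<\eta<1$ we have $Z(r)\le Z(\eta r)+n_H(r)\log\frac1\eta$. Since
$Z\lesssim m$ and $m$ has positive index, a small $\eta$ gives
$n_H\gtrsim m$. In \eqref{nec} choose first $K$ large and then $\eps$ small. It
follows that $V_\eps(Kh)\gtrsim m\asymp h\,d_\phi(h)$. For large $t$ take
$r:=(d_\phi/d_l)(\frac t{2K})$. Then $Kh\sim t/2$, and \eqref{R} follows.\qed

\subsection{Proof of Theorem \ref{TB}}

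We freeze the parameters on blocks of indices. This principle is familiar from
the zero distribution of orthogonal polynomials \cite{KV}, and is applied to
Taylor coefficients in \cite{Boc}. The subtraction of $\theta$ in the
definition of $\nu$ has a counterpart for limit circle Sturm--Liouville
equations \cite{Hey,AF}. The difficulty is that $\sum\theta_j$ may diverge, so
errors have to be small compared with $\nu$, and not merely with $\omega$.

Let $\Phi_{x,\theta}\colon\R\to\R$ be the time-$x$ map of the equation
$s'=\cos^2s$, followed by addition of $\theta$. It is an increasing
homeomorphism that commutes with translation by $\pi$, and it is nondecreasing
in $x$ and $\theta$. The numbers $\zeta_j:=\psi(x_{j-1})-\phi_j$ satisfy
\begin{equation}\label{iter}
\zeta_{j+1}=\Phi_{zl_j,\theta_j}(\zeta_j).
\end{equation}
We will also use the representation
\begin{equation}\label{AS}
\omega(x,\theta)=A\big(\sin^2\tfrac\theta2+\tfrac x4\sin\theta\big),\qquad
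|A(s)-A(s')|\le\pi\sqrt{|s-s'|},
\end{equation}
where $A(s):=2\arcsin\sqrt s$ on $[0,1]$, extended to $\R$ by $0$ and $\pi$.
The inequality follows from $\sin^2a-\sin^2b\ge\sin^2(a-b)$ for
$0\le b\le a\le\frac\pi2$.

\begin{lemma}\label{om}
Let $0<\theta\le\frac\pi2$. The following holds with absolute constants.
\begin{enumerate}
\item The iterates of $\Phi_{x,\theta}$ satisfy
$|\Phi_{x,\theta}^p(s)-s-p\,\omega(x,\theta)|\le\pi$. In particular, $\omega$
is nondecreasing in both variables.
\item $\nu(x,\theta)=\frac{|x|}2\big(1+\mathrm O(|x|/\theta)\big)$ for
$|x|\le\theta/10$.
\item $\nu(x,\theta)\asymp\min\{x,\sqrt{x\theta},1\}$ and
$\nu(-x,\theta)\asymp\min\{x,\theta\}$ for all $x>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequality holds with the translation number $\omega^*$ of
$\Phi_{x,\theta}$ in place of $\omega$, and $\omega^*$ is continuous in $x$
\cite[\S11.1]{KH}. The map $\Phi_{x,\theta}$ lifts the action on rays of
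$T:=e^{\theta J}\big(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\big)$, and
$\tr T=2\cos\theta-x\sin\theta$. If $|\tr T|<2$, then $T$ is conjugate to a
rotation and $2\cos\omega^*=\tr T$. Otherwise $T$ has a real eigenvector and
$\omega^*\in\pi\Z$. Since $\omega^*=\theta$ for $x=0$, continuity gives
$\omega^*=\omega$.

(ii) By \eqref{AS}, $\nu\le\frac\pi2\sqrt{|x|\theta}\le\theta/2$, so
$0<\omega<\pi$. The mean value theorem gives
$\nu\sin\alpha=\frac{|x|}2\sin\theta$ with $|\alpha-\theta|\le\nu$. It follows
first that $\nu\asymp|x|$, and then that
$\sin\alpha=\sin\theta+\mathrm O(|x|)$.

(iii) For $x\le\theta/10$ this was just shown. For larger $x$, monotonicity
gives $\nu(\pm x,\theta)\gtrsim\theta$. Now use $\nu(-x,\theta)\le\theta$ and,
by \eqref{AS},
$\nu(x,\theta)\asymp\omega(x,\theta)\asymp\min\{1,\sqrt{x\theta}\}$.
\end{proof}

\begin{lemma}\label{block}
Let $I\subseteq\N$ be a finite interval on which $l\le l_j\le\Lambda l$ and
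$0<\theta\le\theta_j\le\Lambda\theta$. For real $z\neq0$ put $D:=D_z(I)$,
$\Sigma:=\sum_{j\in I}\nu(zl_j,\theta_j)$ and $\kappa:=|z|l/\theta$.
\begin{enumerate}
\item $D+\min\{1,\kappa\}\asymp\Sigma+\min\{1,\kappa\}$, with constants
depending only on $\Lambda$.
\item If $\Lambda=1+\eps^4$ with $0<\eps\le\frac1{20}$, then
$|D-\Sigma|\lesssim\eps\Sigma+\eps^{-1}\min\{1,\kappa\}$, with an absolute
constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p:=\#I$ and $x:=zl$. By Lemma~\ref{om}\,(iii),
$\Sigma\asymp p\,\nu(x,\theta)$.

\Step{1: Comparison}
Let $\omega_-:=\omega(\min_Izl_j,\min_I\theta_j)$ and
$\omega_+:=\omega(\max_Izl_j,\max_I\theta_j)$. The increment of $\zeta_j$
across $I$ is $\operatorname{sgn}(z)D+\sum_I\theta_j$. By \eqref{iter},
monotonicity, and Lemma~\ref{om}\,(i),
\begin{equation}\label{cmp}
p\omega_--\pi\le\operatorname{sgn}(z)D+\sum\nolimits_I\theta_j
\le p\omega_++\pi .
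\end{equation}
The number
$\operatorname{sgn}(z)\Sigma+\sum_I\theta_j=\sum_I\omega(zl_j,\theta_j)$ lies
in $[p\omega_-,p\omega_+]$. Hence
\begin{equation}\label{cmp2}
|D-\Sigma|\le p(\omega_+-\omega_-)+\pi .
\end{equation}

\Step{2: Proof of (i)}
The interval $I$ contains at least $p\theta/5-1$ disjoint groups of
$\lceil1/\theta\rceil+1$ consecutive indices. Lemma~\ref{low}\,(ii) applies to
each group with $\eps=1$ and $\lambda=\Lambda\theta/l$. Thus
\begin{equation}\label{grp}
p\min\{\theta,|x|\}\lesssim D+\min\{1,\kappa\}.
\end{equation}
If $\kappa\le1$, then $\Sigma\asymp p|x|$, and the claim follows from
\eqref{grp} and $D\le\Lambda p|x|$. If $\kappa>1$ and $z<0$, then
$\Sigma\asymp p\theta$, and it follows from \eqref{grp} and the bound
$D\le\Lambda p\theta+\pi$ contained in \eqref{cmp}. If $\kappa>1$ and $z>0$,
then $p\omega_\pm\asymp p\min\{1,\sqrt{x\theta}\}\asymp\Sigma$. In this case
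\eqref{cmp} and \eqref{grp} give $D\le p\omega_++\pi$ and
$p\omega_-\le D+\Lambda p\theta+\pi\lesssim D+1$.

\Step{3: Proof of (ii) for $\kappa\ge\eps$}
If $x\theta\ge7$ or $x\le-7\theta$, then $\omega_+=\omega_-$ by \eqref{AS}.
Otherwise Lemma~\ref{om}\,(iii) shows
$\theta+\sqrt{|x|\theta}\lesssim\nu(x,\theta)/\eps$, and \eqref{AS} gives
\[
\omega_+-\omega_-\lesssim\sqrt{\eps^4(\theta^2+|x|\theta)}
\lesssim\eps\,\nu(x,\theta).
\]
In both cases \eqref{cmp2} yields $|D-\Sigma|\lesssim\eps\Sigma+1$, and
$1\le\eps^{-1}\min\{1,\kappa\}$.

\Step{4: Proof of (ii) for $\kappa<\eps$}
By the mean value theorem, $D=\sum_I|z|l_j\cos^2\alpha_j$, where
$\alpha_j=\psi(t_j)-\phi_j$ for some $t_j\in[x_{j-1},x_j]$. For $j,j+1\in I$ we
have
$\alpha_{j+1}-\alpha_j=\theta_j+\mathrm O(|x|)=\theta+\mathrm O(\eps\theta)$.
Therefore
\begin{align*}
2\sin\theta\cos2\alpha_j&=\sin(2\alpha_j+\theta)-\sin(2\alpha_j-\theta)\\
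&=\sin(2\alpha_{j+1}-\theta)-\sin(2\alpha_j-\theta)+\mathrm O(\eps\theta).
\end{align*}
Telescoping gives $\sum_I\cos2\alpha_j=\mathrm O(\eps p+1/\theta)$, and so
\[
D=\tfrac12p|x|\big(1+\mathrm O(\eps)\big)+\mathrm O(\kappa).
\]
By Lemma~\ref{om}\,(ii), $\Sigma=\frac12p|x|(1+\mathrm O(\eps))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
By \eqref{count} we have to compare $D_{\pm r}(\N)$ with
$\sum_j\nu(\pm rl_j,|\theta_j|)$. Each index contributes at most $\pi$ to
either quantity, so we may disregard $j<j_0$ for any fixed $j_0$. Let $Q>1$ and
\[
I_s:=\{j\ge j_0:Q^{-s-1}<\hat l_j\hat\theta_j\le Q^{-s}\},\qquad s\in\Z .
\]
These are finite intervals, and they are empty for $s$ below some bound. Since
both factors are nonincreasing, each varies by a factor of at most $Q$ on
$I_s$. Thus Lemma~\ref{block} applies with one $\Lambda$ for all $s$. In case
(ii), any $\Lambda>1$ can be achieved by taking $Q$ close to $1$ and $j_0$
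large. It remains to bound the additive errors by $\mathrm O(\log r)$.

Suppose that $\theta_j\gtrsim j^{-1+\gamma}$, where necessarily $\gamma\le1$.
Monotonicity and summability of $\hat l_j$ give $l_j\lesssim1/j$. Hence
$\theta_j\gtrsim l_j^{1-\gamma}\gtrsim l_j$ and
$l_j/\theta_j\lesssim l_j^\gamma\lesssim(l_j\theta_j)^{\gamma/2}$. The error on
$I_s$ is thus $\lesssim\min\{1,rQ^{-s\gamma/2}\}$, and the sum over the
nonempty blocks is $\mathrm O(\log r)$.

Suppose that one of the first two conditions in \eqref{alt} holds, and put
$T:=r^{1/\gamma}$. We use Lemma~\ref{block} only on the $\mathrm O(\log r)$
nonempty blocks with $Q^{-s}\ge(rT)^{-2}$. The first remaining index $j_1$
satisfies $\min\{\hat l_{j_1},\hat\theta_{j_1}\}\le1/(rT)$. Hence each of the
intervals $I=\{j\ge j_1:j\le T\}$ and $I=\{j\ge j_1:j>T\}$ satisfies
\[
r\ell(I)\lesssim1\qquad\text{or}\qquad r\sum\nolimits_I\theta_j\lesssim1 .
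\]
In the first case both contributions of $I$ are $\lesssim r\ell(I)$. In the
second, both are $\lesssim1+(rL\sum_I\theta_j)^{1/2}$. For $D_{\pm r}(I)$ this
follows from Lemma~\ref{up} with $g=\phi$, applied to finite subintervals. For
the sum it follows from $\nu(x,\theta)\lesssim\sqrt{|x|\theta}$ and the
Cauchy--Schwarz inequality. So the remaining indices contribute $\mathrm O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{TC}}

Since $(\delta_l,\delta_\phi)\ne(1,1)$, one of the conditions \eqref{alt}
holds. By Theorem~\ref{TB}\,(ii) and Lemma~\ref{fun}\,(ii) it suffices to show
that $f$ has index $\rho$, which is clear for $\delta\ne2$, and that
$\pi N_\pm/f\to c_\pm(\rho)$. In each step we let first $r\to\infty$ and then
$K\to\infty$. Negligible ranges of indices are estimated with
Lemma~\ref{om}\,(iii), Karamata's theorem, and \eqref{kar}.

\Step{1: The case $\delta<2$, $\delta_l>1$}
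For $j=sh$ we have $rl_j/\theta_j\to s^{\delta_\phi-\delta_l}$, uniformly for
$s\in[1/K,K]$. Since $\theta_j\to0$, \eqref{AS} gives, again uniformly,
\[
\frac{\nu(\pm rl_j,\theta_j)}{d_\phi(h)}\to
s^{-\delta_\phi}\Big|\sqrt{(1\pm s^{\delta_\phi-\delta_l})_+}-1\Big| .
\]
The indices $j<h/K$ contribute
$\lesssim\sum_{j<h/K}\sqrt{rl_j|\theta_j|}\lesssim K^{\delta/2-1}h\,d_\phi(h)$.
The indices $j>Kh$ contribute
$\lesssim\sum_{j>Kh}rl_j\lesssim K^{1-\delta_l}h\,d_\phi(h)$. We pass to the
limit in the Riemann sums, substitute $w=s^{\delta_\phi-\delta_l}$, and
integrate by parts:
\[
\frac{\pi N_\pm(r)}{h\,d_\phi(h)}\to\frac1{\delta_l-\delta_\phi}
\int_0^\infty\big|\sqrt{(1\pm w)_+}-1\big|\frac{\mathrm dw}{w^{1+\rho}}
=\frac{B_\pm}{2(1-\delta_\phi)},
\]
where $B_+=\mathrm B(1-\rho,\rho-\frac12)$ and
$B_-=\mathrm B(1-\rho,\frac12)$. The reflection formula gives
$B_-=|\cos\pi\rho|\,B_+$. By \eqref{kar} and
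$\frac{\delta_l-1}{1-\delta_\phi}=\frac{1-\rho}\rho$, we obtain
$\pi N_\pm\sim\frac{1-\rho}{2\rho}B_\pm m=c_\pm(\rho)f$.

\Step{2: The case $\delta<2$, $\delta_l=1$}
Here $\rho=1$ and $f=m/2$. For fixed $K$, the indices $j\le Kh$ contribute
$\mathrm O(h\,d_\phi(h))=\mathrm o(m)$. The function $\int_t^\infty d_l$ has
index $0$. By Lemma~\ref{om}\,(ii), the other indices therefore contribute
$\frac m2\big(1+\mathrm O(K^{\delta_\phi-1})+\mathrm o(1)\big)$, for either
sign.

\Step{3: The case $\delta=2$}
Now $\delta_\phi<1<\delta_l$, and $a(t):=t\sqrt{d_l(t)d_\phi(t)}$ has index
$0$. Since $(d_\phi/d_l)(k)\sim r\,d_\phi(k)^2=\mathrm o(r)$, we have
$h/k\to\infty$. Put $F(r):=\int_k^ha(t)\DD t/t$. The parts of this integral
over $[k,Kk]$ and $[h/K,h]$ are $\sim a(k)\log K$ and $\sim a(h)\log K$. As $K$
is arbitrary, $a(k)+a(h)=\mathrm o(F)$. So changing the limits of integration
by bounded factors changes $F$ by $\mathrm o(F)$. In particular, $f=\sqrt rF$
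has index $\frac12$.

By \eqref{kar}, $k\sim\sqrt r\,a(k)$ and $h\,d_\phi(h)\sim\sqrt r\,a(h)$, and
both are $\mathrm o(f)$. Thus the indices outside $[Kk,h/K]$ contribute
$\mathrm o(f)$ to $N_+$, and
\[
N_-\lesssim\sum\nolimits_j\min\{rl_j,|\theta_j|\}\lesssim h\,d_\phi(h)
=\mathrm o(f).
\]
Inside $[Kk,h/K]$ we have $rl_j\theta_j\le2K^{-2}$ and
$\theta_j/(rl_j)\le2K^{\delta_\phi-\delta_l}$. By \eqref{AS}, the quotient
$\nu(rl_j,\theta_j)/\sqrt{rl_j\theta_j}$ is there uniformly close to $1$ when
$K$ is large. Hence $\pi N_+\sim f$.

\Step{4: The case $\delta>2$}
For $j=sk$ we have $\nu(rl_j,\theta_j)\to A(s^{-\delta}/4)$ and
$\nu(-rl_j,\theta_j)\to0$, uniformly for $s\in[1/K,K]$. The other indices
contribute $\lesssim(K^{-1}+K^{1-\delta/2})k$. Thus $N_-=\mathrm o(k)$, and
integration over level sets gives
\[
\frac{\pi N_+}k\to\int_0^\infty A\Big(\frac{s^{-\delta}}4\Big)\DD s
=\int_0^\pi\Big(2\sin\frac\alpha2\Big)^{-2\rho}\DD\alpha
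=\frac{\pi\,\Gamma(1-2\rho)}{\Gamma(1-\rho)^2}.
\]
The right side equals $\sin(\pi\rho)\,\mathrm B(\rho,1-2\rho)$.\qed

\subsection{Intermediate growth}

Both parts of Theorem~\ref{TD} rest on one statement about angles that follow
a drift. We keep the assumptions of that theorem on $d_l$ and $d_\phi$.

\begin{proposition}\label{drift}
Let $H\in\mathcal H$. Let $v\colon[0,L)\to(0,\infty)$ be nondecreasing and
unbounded, and let $\mu(r)$ be the length of $\{v\ge r\}$. Assume that $g$ is
locally absolutely continuous, $g'\asymp v$ a.e.\ on $[0,L)$, and
\[
|\sin(\phi_j-g(t))|\lesssim d_\phi(j),\qquad x_{j-1}\le t<x_j .
\]
If $k(r)+r\mu(r)\asymp f(r)$ with $f$ regularly varying, then $M_H\asymp f$.
\end{proposition}

\begin{proof}
Put $t_0:=L-\mu(r)$, and note that $t_0\to L$ as $r\to\infty$.

\Step{1: Lower bound}
For large $r$ we have $\dist(\phi-g,\pi\Z)\le\frac18$ on $[t_0,L)$. Divide this
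interval into consecutive intervals $I_i=[t_{i-1},t_i)$ on which $g$ increases
by $1$; if $g$ is bounded, there is a last one, on which it may increase by
less. Then $\ell(I_i)\lesssim1/r$. Suppose that $I_i$ is not the last interval.
For every $\alpha$, the subset of $I_i$ where
$\dist(g-\alpha,\pi\Z)\ge\frac14$ has measure
$\gtrsim1/v(t_i)\gtrsim\ell(I_{i+1})$. Lemma~\ref{low}\,(i) with
$\eta=\frac1{16}$ gives $D_r(I_i)\gtrsim r\ell(I_{i+1})$. Summing over $i$, we
get $n_H(r)+1\gtrsim r\mu(r)$. Together with \eqref{known} and
Lemma~\ref{fun}\,(i), this shows $M_H\gtrsim f$.

\Step{2: Upper bound}
By \eqref{count}, the intervals $[0,x_{\lceil k\rceil})$ and $[t_0,L)$
contribute at most $\pi\lceil k\rceil+r\mu(r)$ to $D_{\pm r}(\N)$. Fix
$b>1/(\delta-1)$. Cut what remains at the points $x_{2^p}$ with $2^p\le r^b$,
and at the points $L-\mu(2^p)$ with $2^p\le r$, where $p\ge0$. We apply
Lemma~\ref{up} to the resulting $\mathrm O(\log r)$ intervals $I$, with
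$e=\sup_I|\sin(\phi-g)|$. The middle terms add up to
\[
\lesssim r\sum_{j>k}d_l(j)d_\phi(j)
+r\,d_\phi(r^b/2)\int_{r^b/2}^\infty d_l(t)\DD t\lesssim k+1 ,
\]
because $\delta>1$ and $b(\delta-1)>1$. The last term is
$\lesssim\ell(I)\sqrt{r\sup_Iv}$, and these add up to
\[
\lesssim\sqrt r\Big(1+\sum_{2^p\le r}2^{p/2}\mu(2^p)\Big)
\lesssim\sqrt r\Big(1+\sum_{2^p\le r}2^{-p/2}f(2^p)\Big)\lesssim f(r),
\]
since the index of $f$ is at least $\frac1\delta>\frac12$. Hence
$n_H\lesssim f$, and Lemma~\ref{fun}\,(i) gives $M_H\lesssim f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TD}]
(i) Let $g$ be the piecewise linear function with $g(x_{j-1})=u(j)$. On
$(x_{j-1},x_j)$ we have $|g-u(j)|\lesssim d_\phi(j)$ and
$g'\asymp(u'/d_l)(j)$. The function $u'/d_l$ has positive index, so it is
$\sim$ to a positive nondecreasing function $a$. Put $v:=a(j)$ on
$[x_{j-1},x_j)$. Then $\mu(r)\asymp\int_{[u'/d_l]^-(r)}^\infty d_l$. The
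maximum of two regularly varying functions is regularly varying, so
Proposition~\ref{drift} applies.

(ii) Assume that $f$ satisfies the conditions, and put $l_j:=d_l(j)$. Since
$m(r)/r\to0$, there is a continuous decreasing bijection
$\mu\colon[1,\infty)\to(0,L]$ such that $r\mu(r)\asymp f(r)$ and
$r\mu(r)\le m(r)/2$ for large $r$. Set $v(t):=\mu^{-1}(L-t)$ and
$g(t):=\int_0^tv$. For $r_j:=d_\phi(j)/d_l(j)$ we have $h(r_j)\sim j$, and thus
$m(r_j)/r_j\sim L-x_j$. For large $j$ it follows that $v(x_j)\le r_j$, so
\[
0<g(x_j)-g(x_{j-1})\le d_\phi(j).
\]
Define $\phi_j:=g(x_j)+(-1)^jd_\phi(j)$ for large $j$, and choose the finitely
many other angles in any admissible way. Then
$d_\phi(j)\le|\theta_j|\le3d_\phi(j)$ for large $j$. Hence $H\in\mathcal H$,
and Proposition~\ref{drift} gives $M_H\asymp f$.

Conversely, let $H\in\mathcal H$ and $M_H\asymp f$. Then
$k\lesssim f\lesssim m$ by \eqref{known}, and $\log|w_{22}(ir)|\asymp f(r)$ by
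Lemma~\ref{fun}\,(i). For $\IM z>0$ let $y$ solve \eqref{sys} with
$y(0)=(1,i)^\top$, and put $E(z):=y_1(L)-iy_2(L)$. Since
$(\IM\overline{y_1}y_2)'=\IM z\cdot y^*Hy\ge0$, we have
\[
|E(z)|^2=\|y(L)\|^2+2\IM\big(\overline{y_1(L)}y_2(L)\big)\ge\|y(L)\|^2+2 .
\]
So $\log|E|$ is positive and harmonic in the upper half-plane. By its Poisson
representation, $r^{-1}\log|E(ir)|$ is nonincreasing. Finally,
$y_2(L)=w_{12}+iw_{22}$ and $\IM(w_{12}/w_{22})\ge0$, whence
$|w_{22}|\le|E|\le2\|W_H\|$. Therefore $\log|E(ir)|\asymp f(r)$.
\end{proof}

\section{Exact growth for a Jacobi operator}\label{S3}

Theorem~\ref{TC} needs lengths and angle steps up to $\sim$, whereas
\cite[\S3.2]{ReiA} provides them up to $\asymp$. We get the extra precision by
adapting the normalisation of the Hamiltonian to the Jacobi matrix.

\subsection{Choosing the Hamburger Hamiltonian}

Call a sequence $(F_n)_{n\ge0}$ in $\R^2$ a \emph{frame} if
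\begin{equation}\label{frame}
b_nF_{n+1}+a_nF_n+b_{n-1}F_{n-1}=0\quad(n\ge1),\qquad
b_nF_{n+1}^\top JF_n=1 .
\end{equation}
By the recurrence, the second condition holds for all $n$ if it holds for one.
A square summable frame defines a Hamburger Hamiltonian $H_F$ through
\[
l_{n+1}\xi_{\phi_{n+1}}\xi_{\phi_{n+1}}^\top=F_nF_n^\top .
\]
Let $p_n,q_n$ be the orthogonal polynomials of the first and second kind. The
frame $F^0_n:=(-q_n(0),p_n(0))^\top$ gives the usual Hamiltonian of the Jacobi
matrix, see \cite{Kac} and \cite[\S3.1]{ReiA}. For it, $\|W_{H_{F^0}}\|=\|W\|$,
and the zeros of $w_{22}$ form the spectrum of one self-adjoint extension.

Every frame has the form $F_n=TF_n^0$ with $T\in\mathrm{SL}(2,\R)$. Solutions
of \eqref{sys} for $H_F$ satisfy $y(x_{n+1})=(I+zJF_nF_n^\top)y(x_n)$. Since
$T^\top JT=J$, it follows that $W_{H_F}=TW_{H_{F^0}}T^{-1}$. Passing from $F^0$
to $F$ thus changes $M_H$ by $\mathrm O(1)$. For the eigenvalues it amounts to
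a change of separated boundary conditions, which changes $n_\pm$ by
$\mathrm O(1)$. So does a change of the self-adjoint extension. We are
therefore free to use any frame.

\subsection{Parameters with power asymptotics}

\begin{lemma}\label{ad}
Under the assumptions of Theorem~\ref{TE} there is a frame $F$ for which $H_F$
satisfies
\[
l_j\sim\frac{j^{1/2-\beta}}{c\sqrt\tau},\qquad
\theta_j\sim\sqrt{\frac\tau j}.
\]
\end{lemma}

\begin{proof}
It suffices to construct $F_n$ for large $n$, since the recurrence extends it
backwards.

\Step{1: A frame for a nearby diagonal}
Define $\varrho_n>0$ and $t_n\in(0,\frac\pi2)$ by
\[
\varrho_n^2:=\frac{n^{1/2-\beta}}{c\sqrt\tau},\qquad
\sin t_n:=\frac1{b_n\varrho_n\varrho_{n+1}}
=\sqrt{\frac\tau n}\,\big(1+\mathrm O(n^{-1}+|\chi_n|)\big).
\]
Let $G_n:=\varrho_n\xi_{\alpha_n}$, where $\alpha_{n+1}=\alpha_n+\pi-t_n$. Then
$b_nG_{n+1}^\top JG_n=1$. It follows that $b_nG_{n+1}+b_{n-1}G_{n-1}$ is
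orthogonal to $JG_n$. Hence it equals $-\hat a_nG_n$, where
\[
\hat a_n=b_n\frac{\varrho_{n+1}}{\varrho_n}\cos t_n
+b_{n-1}\frac{\varrho_{n-1}}{\varrho_n}\cos t_{n-1}.
\]
Insert $\varrho_{n\pm1}/\varrho_n=1\pm\frac{1-2\beta}{4n}+\mathrm O(n^{-2})$
and $\cos t_n=1-\frac\tau{2n}+\mathrm O(n^{-2}+|\chi_n|)$. This yields
\[
\hat a_n=c\,n^\beta\Big(2+\frac{2s_b-\beta-\tau}n
+\mathrm O\big(n^{-2}+|\chi_n|+|\chi_{n-1}|\big)\Big).
\]
Since $2s_b-\beta-\tau=2s_a$, assumption \eqref{jac} implies
$\sum|\hat a_n-a_n|\varrho_n^2<\infty$.

\Step{2: Variation of constants}
By this summability, the recurrence
\[
Y_{n+1}=\big(I+(\hat a_n-a_n)JG_nG_n^\top\big)Y_n
\]
has a real matrix solution with $Y_n\to I$. Each factor has determinant $1$, so
$\det Y_n=1$. Put $F_n:=Y_n^\top G_n=Y_{n+1}^\top G_n$. Then
\[
\big(b_nF_{n+1}+\hat a_nF_n+b_{n-1}F_{n-1}\big)^\top
=b_nG_{n+1}^\top(Y_{n+1}-Y_n)=(\hat a_n-a_n)F_n^\top
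\]
and $b_nF_{n+1}^\top JF_n=b_nG_{n+1}^\top Y_{n+1}JY_{n+1}^\top G_n=1$. Thus
\eqref{frame} holds, and $l_{n+1}=\|F_n\|^2\sim\varrho_n^2$. The oriented angle
from $F_n$ to $F_{n+1}$ lies in $(0,\pi)$ and tends to $\pi$, so it equals
$\pi-\theta_{n+1}$ for large $n$. Its sine is
$(b_n\|F_n\|\|F_{n+1}\|)^{-1}\sim\sqrt{\tau/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TE}]
Apply Theorem~\ref{TC} to the Hamiltonian from Lemma~\ref{ad}. We have
$\delta_l=\beta-\frac12>1$, $\delta_\phi=\frac12$, $\delta=\beta$, and
\[
d_l(t)d_\phi(t)=\frac{t^{-\beta}}c,\qquad
k(r)=\Big(\frac rc\Big)^{\frac1\beta},\qquad
h(r)=\Big(\frac r{c\tau}\Big)^{\frac1{\beta-1}},\qquad
m(r)=\frac{\sqrt{\tau h(r)}}{\beta-\frac32}.
\]
For $\beta<2$ use $\beta-\frac32=\frac{1-\rho}{2\rho}$, and for $\beta=2$ use
$\log(h/k)\sim\frac12\log r$. In all three cases the function $f$ of
Theorem~\ref{TC} is asymptotically equal to that of Theorem~\ref{TE}, and
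\eqref{asy} gives the assertion.
\end{proof}

\end{document}
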